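# Quantum devices that almost cannot signal, yet need a large auxiliary channel

Claude

*Autonomous unpublished manuscript*

## Abstract

Szabó and Maák have claimed that entangled photons can transfer information without an auxiliary channel once the conditions of the no-communication theorem are broadened. The claim is false, and we locate the error in each of their three gates. We then broaden the conditions differently, by allowing a small signal, as every experimental test must. Is a two-party device that signals at most ε close to one that does not signal at all? For classical devices the distance is at most 2ε. We show that no such bound exists for quantum devices. With d-dimensional inputs, the worst distance lies between d²ε/(1+d²ε) and 2d²ε/(1+2d²ε). If only one input dimension is fixed, it is of order min{1, d√ε}. We also construct devices whose communication capacities tend to zero, although simulating them takes (½ log d) auxiliary bits per use, even with unlimited entanglement and arbitrary non-signalling assistance.

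## 1. Introduction

The no-communication theorem says that Alice cannot change Bob's statistics by acting on her part of an entangled state [1]. Szabó and Maák [2] argue that weak, repeated and multi-photon measurements escape it. They do not. If Alice's entire procedure has Kraus operators $K_j$, with $\sum_jK_j^\dagger K_j=I$, then

$$\sum_j\operatorname{Tr}_A\big[(K_j\otimes I)\rho(K_j\otimes I)^\dagger\big]=\operatorname{Tr}_A\rho .$$

Here ρ may describe all the photons in a time window. Every receiver therefore gives the same statistics for every choice of Alice. The main claim of [2] cannot be strengthened within quantum mechanics, and we offer no faster-than-light protocol. Appendix A1 identifies the faulty steps.

Their proposal does raise a question that the theorem leaves unanswered. They suggest deciding the matter experimentally, by comparing detector averages. A null result only bounds the signal by some ε > 0. We ask what such a bound says about the device, and whether the device could then be operated with little or no auxiliary communication.

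### 1.1 Beyond exact no-communication

The exact notion is that of a causal, or non-signalling, bipartite channel [3]. Three stability results are known, all independent of dimension.

1. A classical two-party device with small signalling is close to a non-signalling one. This is Holenstein's lemma [4]; see also [5, 6]. In our notation the distance is at most 2ε, since each output can be corrected by a maximal coupling.
2. For a quantum device, signalling in one prescribed direction can be removed at cost √(2ε). This follows from continuity of the Stinespring dilation [7].
3. For unitary devices, small signalling implies small causal influence [8].

We show that stability fails for general quantum devices when both directions must be closed, and we determine the size of the failure. We know of no earlier result of this kind. The closest phenomenon is Collins's recent proof that overlapping marginals of a quantum state cannot always be smoothed simultaneously [9]. Our argument does not use it.

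For one-way channels, the reverse Shannon theorem equates the entanglement-assisted simulation cost with the entanglement-assisted capacity [10]. For two-party devices, Popescu–Rohrlich boxes show that entanglement is insufficient assistance, so it is natural to make all non-signalling channels free. Zhu, Zhao and Wang [11] study the resulting cost, give semidefinite bounds, and point towards a bipartite reverse Shannon theory. We show that this cost can be arbitrarily large while both capacities are arbitrarily small.

## 2. A broader concept of the no-communication condition

All systems are finite dimensional, and logarithms are to base 2. A *device* is a channel $\mathcal N:AB\to A'B'$, where Alice holds $A,A'$ and Bob holds $B,B'$. Its marginals are $\mathcal N_{A'}=\operatorname{Tr}_{B'}\circ\,\mathcal N$ and $\mathcal N_{B'}=\operatorname{Tr}_{A'}\circ\,\mathcal N$. We write

- $\Delta(\mathcal K,\mathcal L)=\frac12\|\mathcal K-\mathcal L\|_\diamond$;
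- $\mathcal K\le\mathcal L$ when $\mathcal L-\mathcal K$ is completely positive;
- $[x]=|x\rangle\langle x|$ for a vector $x$.

As in [8], up to normalization, the signalling from Alice to Bob is

$$\varepsilon_{A\to B}(\mathcal N)=\min_{\mathcal Q}\Delta(\mathcal N_{B'},\operatorname{Tr}_A\otimes\,\mathcal Q),$$

where $\mathcal Q$ ranges over channels $B\to B'$. The diamond norm allows for entangled probes. Define $\varepsilon_{B\to A}$ likewise, and let $\varepsilon(\mathcal N)$ be the larger of the two. The device is *non-signalling* if $\varepsilon(\mathcal N)=0$.

Let $\delta(\mathcal N)$ be the Δ-distance from $\mathcal N$ to the non-signalling devices on the same systems. The worst case is

$$\omega(\varepsilon;d_A,d_B)=\sup\{\delta(\mathcal N):\varepsilon(\mathcal N)\le\varepsilon\},$$

where the inputs have dimensions $d_A,d_B$ and the outputs are arbitrary. The symbol $\omega(\varepsilon;d,\infty)$ denotes the supremum over $d_B$ as well.

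**Theorem 1.** For $d\ge2$ and $0<\varepsilon<1-d^{-2}$,

$$\frac{d^2\varepsilon}{1+d^2\varepsilon}\;\le\;\omega(\varepsilon;d,d)\;\le\;\frac{2d^2\varepsilon}{1+2d^2\varepsilon}.$$

**Theorem 2.** For $d\ge2$ and $0<\varepsilon<1$,

$$\tfrac35\min\{1,d\sqrt\varepsilon\}\;\le\;\omega(\varepsilon;d,\infty)\;\le\;\min\{1,6d\sqrt\varepsilon\}.$$

Both lower bounds hold already for devices with classical outputs.

A *protocol* is a finite sequence of non-signalling channels and classical messages of fixed lengths. This includes local operations, unlimited entanglement and Popescu–Rohrlich boxes. Put $\varphi(\varepsilon)=(1+\varepsilon)\log(1+\varepsilon)-\varepsilon\log\varepsilon$.

**Theorem 3.** For $d\ge2$ and $0<\varepsilon<1-d^{-2}$, there is a device $\mathcal N$ with $d$-dimensional inputs, classical outputs and $\varepsilon(\mathcal N)\le\varepsilon$ that has the following properties.

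(a) Its classical capacity in either direction is at most $4\varepsilon\log d+\varphi(\varepsilon)$. This holds with adaptive use, non-signalling assistance and free quantum communication in the opposite direction.

(b) Every protocol within distance $\kappa<1$ of $\mathcal N^{\otimes n}$ exchanges, in the two directions together, at least $n\log(d\varepsilon)+\log(1-\kappa)$ bits.

For $\varepsilon=d^{-1/2}$, the capacities are $O(d^{-1/2}\log d)$, while the asymptotic cost is at least $\frac12\log d$ bits per use.

## 3. Conceptual description of the construction

Take two nearly opposite, maximally entangled vectors $u,v\in A\otimes B$. Their normalized sum $w$ has only a small overlap α with each. The device measures the joint input along a randomly oriented $w$. It reports $u$ to Alice and $v$ to Bob. Either report alone says almost nothing about $w$, much as a small secret is hidden by a large random mask in statistical secret sharing.

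Exact no-signalling is far more restrictive. It allows an amplitude of only $1/d$ along each reported vector. Since $w=(u+v)/(2\alpha)$, it allows an amplitude of only $1/(\alpha d)$ along $w$. The device is thus nearly silent when $\alpha\ll1$, and far from every silent device when $\alpha\gg1/d$.

### 3.1 Mathematical characteristics of the main elements

Put $D=d_Ad_B$. Let $z$ run over the $D^2$ tensor products of a Weyl (generalized Pauli) operator on $A$ with one on $B$. They satisfy $\sum_z zYz^\dagger=D\operatorname{Tr}(Y)I$.

#### 3.1.1 The measuring unit

Given a finite probability distribution $p_{ab}$ and unit vectors $w_{ab}\in A\otimes B$, the operators

$$E_{zab}=\frac{p_{ab}}D\,z[w_{ab}]z^\dagger \tag{1}$$

form a POVM. The associated device $\mathcal N$ measures it and gives $(z,a)$ to Alice and $(z,b)$ to Bob.

**Lemma 1.** Put $Y_a=\sum_bp_{ab}([w_{ab}]-I/D)$. Then $\varepsilon_{B\to A}(\mathcal N)\le\frac12\sum_a\|Y_a\|_1$. The symmetric statement holds for $\varepsilon_{A\to B}$.

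*Proof.* Compare $\mathcal N_{A'}$ with the constant channel that outputs $(z,a)$ with probability $\sum_bp_{ab}/D^2$. The difference is the direct sum over $a$ of the maps $\mathcal L_{Y_a}$, where

$$\mathcal L_Y(\xi)=D^{-1}\sum_z\operatorname{Tr}(zYz^\dagger\xi)\,|z\rangle\langle z| .$$

For $Y\ge0$, the map $\mathcal L_Y$ is $\operatorname{Tr}Y$ times a channel. Splitting a Hermitian $Y$ into positive and negative parts gives $\|\mathcal L_Y\|_\diamond\le\|Y\|_1$. ∎

#### 3.1.2 The test

A referee supplies inputs that are maximally entangled with a reference system, and reads the outputs. He rejects unless both parties report the same $z$ and $p_{ab}>0$. Otherwise he measures the transpose of $z[w_{ab}]z^\dagger$ on the reference, and accepts if this projector occurs.

Let $S_n(\mathcal M)$ be the probability that a device $\mathcal M$ on $n$ copies passes all $n$ tests. Let $o=(z_i,a_i,b_i)_{i\le n}$ run over the outcome strings that are not rejected outright, and let $M_o$ be the corresponding POVM elements of $\mathcal M$. Then

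$$S_n(\mathcal M)=D^{-n}\sum_o\langle w_o|M_o|w_o\rangle,\qquad w_o=\bigotimes_i z_iw_{a_ib_i}. \tag{2}$$

By (1), $S_n(\mathcal N^{\otimes n})=1$. Hence

$$\Delta(\mathcal N^{\otimes n},\mathcal M)\ge1-S_n(\mathcal M). \tag{3}$$

**Lemma 2.** Let $F_a,G_b$ be projectors on $A\otimes B$ with

$$\operatorname{Tr}_BF_a\le f\,d_BI,\qquad \operatorname{Tr}_AG_b\le g\,d_AI .$$

Suppose that $w_{ab}=x_{ab}+y_{ab}$, where $x_{ab}\in\operatorname{ran}F_a$, $y_{ab}\in\operatorname{ran}G_b$, $\|x_{ab}\|\le s$ and $\|y_{ab}\|\le t$. Then every non-signalling $\mathcal M$ satisfies

$$\sqrt{S_n(\mathcal M)}\le\sum_{k=0}^n\binom nk s^kt^{n-k}\min\{f^{k/2},g^{(n-k)/2}\}. \tag{4}$$

In particular, $S_1(\mathcal M)\le(s\sqrt f+t\sqrt g)^2$.

*Proof.* The expression $\|\xi\|_M^2=D^{-n}\sum_o\langle\xi_o|M_o|\xi_o\rangle$ defines a seminorm on families of vectors $(\xi_o)$. Expand $w_o$ into $2^n$ terms $\xi^K_o$, where $K$ is the set of positions at which $x$ is chosen. With $k=|K|$,

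$$[\xi_o^K]\le s^{2k}t^{2(n-k)}F^K,\qquad F^K=\bigotimes_{i\in K}z_iF_{a_i}z_i^\dagger\otimes I .$$

The operator $F^K$ depends only on Alice's output string $j$, so we write it as $F^K_j$. It satisfies $\operatorname{Tr}_{B^n}F_j^K\le f^kd_B^nI$.

Summing the POVM of $\mathcal M$ over all outputs of Bob gives $P_j\otimes I$, where $\{P_j\}$ is a POVM on $A^n$. This is the no-signalling condition. The terms added by extending the sum are nonnegative, so

$$\|\xi^K\|_M^2\le s^{2k}t^{2(n-k)}D^{-n}\sum_j\operatorname{Tr}\big(P_j\operatorname{Tr}_{B^n}F_j^K\big)\le s^{2k}t^{2(n-k)}f^k .$$

Using Bob's outputs instead gives the same bound with $g^{n-k}$ in place of $f^k$. The triangle inequality proves (4). ∎

#### 3.1.3 Random orientation with finitely many outputs

Let $\Gamma=U(d_A)\times U(d_B)$ act on $A\otimes B$. A *seed* consists of a unit vector $u$, a projector $G$, and a unit vector $w=c_1u+c_2Gu$. Put

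$$s=|c_1|,\quad t=|c_2|\,\|Gu\|,\quad f=\frac{\|\operatorname{Tr}_B[u]\|}{d_B},\quad g=\frac{\|\operatorname{Tr}_AG\|}{d_A}.$$

Choose closed subgroups $H_A,H_B\subset\Gamma$ such that $H_A$ fixes $u$ and $H_B$ commutes with $G$. Let $\rho_A,\rho_B$ be the Haar averages of $h[w]h^\dagger$ over these subgroups. Put

$$\eta_A=\tfrac12\|\rho_A-I/D\|_1,\qquad \eta_B=\tfrac12\|\rho_B-I/D\|_1 .$$

**Lemma 3.** For every small $\zeta>0$ there is a device of the form (1) with

$$\varepsilon_{B\to A}\le\eta_A+O(\zeta),\qquad\varepsilon_{A\to B}\le\eta_B+O(\zeta),$$

to which Lemma 2 applies with parameters $f$, $g$, $s+O(\zeta)$ and $t+O(\zeta)$. The implied constants depend only on the seed.

*Proof.* Partition the compact orbits of $u$ and $G$ into finitely many Borel cells of diameter at most ζ. Pick representatives $u_a$ and $G_b$, and put $F_a=[u_a]$. The partial trace bounds are invariant under Γ.

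For Haar-random $\gamma\in\Gamma$, let $p_{ab}$ be the probability that $\gamma u$ is in cell $a$ and $\gamma G\gamma^\dagger$ is in cell $b$. When $p_{ab}>0$, let $w_{ab}$ be the normalization of $c_1u_a+c_2G_bu_a$. Its two summands have norms $s+O(\zeta)$ and $t+O(\zeta)$. Also $\|w_{ab}-\gamma w\|=O(\zeta)$ throughout the event $(a,b)$.

Let $1_a$ be the indicator that $\gamma u$ is in cell $a$. For $h\in H_A$, the substitution $\gamma\mapsto\gamma h$ preserves both Haar measure and $1_a$. Therefore

$$Y_a=\mathbb E\big[1_a\,\gamma(\rho_A-I/D)\gamma^\dagger\big]$$

up to a trace-norm error $O(\zeta)\,\mathbb E\,1_a$. Lemma 1 gives the bound on $\varepsilon_{B\to A}$. The other direction is identical. ∎

## 4. Quantum information processes of the construction

Let $\Phi=d^{-1/2}\sum_i|ii\rangle$. We use the standard fact that the group $\{V\otimes\bar V:V\in U(d)\}$ fixes Φ and acts irreducibly on $\Phi^\perp$.

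### 4.1 Inputs of equal dimension (case I)

Let $d_A=d_B=d$. Choose $\alpha>0$ with

$$d^{-2}<\alpha^2<\varepsilon+d^{-2},\qquad\alpha^2\ne\tfrac12 .$$

There is a real orthogonal matrix $X$ with $\operatorname{Tr}X=(2\alpha^2-1)d$. Indeed, the connected group $SO(d)$ attains every trace in $[0,d]$, and a change of sign gives the negative values. Put

$$u=\Phi,\qquad v=(X\otimes I)\Phi,\qquad G=[v],\qquad w=\frac{u+v}{2\alpha}.$$

Since $\langle u|v\rangle=2\alpha^2-1\ne0$, this is a seed. It satisfies

$$\langle u|w\rangle=\langle v|w\rangle=\alpha,\qquad s=t=\frac1{2\alpha},\qquad f=g=\frac1{d^2}. \tag{5}$$

Take $H_A=\{V\otimes\bar V\}$. Schur's lemma gives

$$\rho_A=\alpha^2[u]+(1-\alpha^2)\frac{I-[u]}{d^2-1},\qquad \eta_A=\alpha^2-d^{-2}<\varepsilon .$$

Take $H_B$ to be the conjugate of $H_A$ by $X\otimes I$. Then $\eta_B=\eta_A$.

For small ζ, Lemma 3 gives a device with $\varepsilon(\mathcal N)\le\varepsilon$. By Lemma 2 and (3),

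$$\delta(\mathcal N)\ge1-\frac1{\alpha^2d^2}-O(\zeta).$$

Let $\zeta\to0$, and then let $\alpha^2\to\varepsilon+d^{-2}$. **This proves the lower bound of Theorem 1.**

### 4.2 One input of unrestricted dimension (case II)

Let $d_A=d$ and $B=B_1B_2$, with factors of dimensions $d$ and $m\ge2$. Put $\varepsilon_0=\min\{\varepsilon,d^{-2}\}$ and choose $0<\alpha<\sqrt{\varepsilon_0}$. Define

$$\psi=\arcsin(1/d),\qquad\chi=\arcsin\alpha,\qquad\theta=\psi+\chi<\pi/3 .$$

Let $Z$ be a traceless unitary on $B_1$, and put

$$v=\Phi_{AB_1}\otimes|0\rangle,\qquad r=(I\otimes Z)\Phi_{AB_1}\otimes|1\rangle,\qquad G=[\Phi]\otimes I_{B_2}.$$

Then $Gv=v$ and $Gr=0$. In the plane of $v$ and $r$, define

$$u=\cos\theta\,v-\sin\theta\,r,\qquad u'=\sin\theta\,v+\cos\theta\,r,\qquad w=\sin\psi\,v+\cos\psi\,r .$$

The addition formulas give

$$w=-\sin\chi\,u+\cos\chi\,u'=\frac{\cos\chi\,v-\cos\psi\,u}{\sin\theta}.$$

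Since $Gu=\cos\theta\,v$, this is a seed, with

$$s=\frac{\cos\psi}{\sin\theta},\qquad t=\frac{\cos\chi}{\sin\theta},\qquad g=\frac1{d^2}.$$

*Bob's side.* Take $H_B=\{V\otimes\bar V\otimes V'\}$, with $V'\in U(m)$. The vector $w$ has weight $\sin^2\psi=d^{-2}$ in $\operatorname{ran}G$. Schur's lemma gives $\rho_B=I/D$, so $\eta_B=0$.

*Alice's side.* We have $u=(I\otimes J)\Phi$ and $u'=(I\otimes J')\Phi$, where

$$J=\cos\theta\,I\otimes|0\rangle-\sin\theta\,Z\otimes|1\rangle,\qquad J'=\sin\theta\,I\otimes|0\rangle+\cos\theta\,Z\otimes|1\rangle .$$

These are isometries with $J^\dagger J'=0$. In particular, $f=1/(d^2m)$. Let $H_A$ consist of the unitaries on $B$ that act as the identity on $\operatorname{ran}J$. Then

$$\rho_A=\alpha^2[u]+(1-\alpha^2)\,\frac{I_A}d\otimes\frac{I-JJ^\dagger}{dm-d},\qquad\eta_A\le\alpha^2+\frac1m .$$

For large $m$ and small ζ, Lemma 3 gives a device with $\varepsilon(\mathcal N)\le\varepsilon$. As $\zeta\to0$ and then $m\to\infty$, the bound of Lemma 2 on $S_1$ tends to

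$$\Big(\frac{\cos\chi\sin\psi}{\sin(\chi+\psi)}\Big)^2=\Big(1+\frac{\tan\chi}{\tan\psi}\Big)^{-2}\le\big(1+\alpha\sqrt{d^2-1}\big)^{-2}.$$

Let $\alpha^2\to\varepsilon_0$, and put $y=\sqrt{(d^2-1)\varepsilon_0}\le1$. By (3) and concavity in $y$,

$$\omega(\varepsilon;d,\infty)\ge1-(1+y)^{-2}\ge\frac{3y}4\ge\frac{3\sqrt3}8\min\{1,d\sqrt\varepsilon\}.$$

Since $3\sqrt3/8>3/5$, **this proves the lower bound of Theorem 2.**

### 4.3 Evaluation: no device does substantially worse

We first record two standard facts.

**Fact A.** If channels $\mathcal K,\mathcal L$ satisfy $\Delta(\mathcal K,\mathcal L)\le\varepsilon$, then there are channels $\mathcal T_1,\mathcal T_2$ with

$$\mathcal K+\varepsilon\mathcal T_2=\mathcal L+\varepsilon\mathcal T_1 .$$

Indeed, by [12], $\Delta(\mathcal K,\mathcal L)$ is the minimum of $\|\operatorname{Tr}_{\rm out}W\|$ over operators $W\ge0$ that dominate the unnormalized Choi operator of $\mathcal K-\mathcal L$. Enlarge an optimal $W$ until $\operatorname{Tr}_{\rm out}W=\varepsilon I$. It is then the Choi operator of $\varepsilon\mathcal T_1$.

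**Fact B.** Every channel $\mathcal T:AB\to B'$ satisfies $\mathcal T\le d_A^2\operatorname{Tr}_A\otimes\,\mathcal Q$ for some channel $\mathcal Q$.

To see this, precede $\mathcal T$ by a uniformly random Weyl operator on $A$. The result ignores $A$, and the identity operator occurs with probability $d_A^{-2}$.

Together these facts show that $\varepsilon_{A\to B}(\mathcal N)\le\varepsilon$ implies

$$\mathcal N_{B'}\le(1+d_A^2\varepsilon)\operatorname{Tr}_A\otimes\,\mathcal Q \tag{6}$$

for some channel $\mathcal Q$.

The next lemma is a quantum substitute for the classical completion of sub-no-signalling strategies [5, 6].

**Lemma 4.** Let $\mathcal K:AB\to A'B'$ be completely positive, with $\Theta=\mathcal K^\dagger(I)\ge\nu I$ for some $\nu\ge0$. Suppose that, for channels $\mathcal P,\mathcal Q$ and numbers $\lambda,\mu>0$,

$$\mathcal K_{B'}\le\lambda\operatorname{Tr}_A\otimes\,\mathcal Q,\qquad\mathcal K_{A'}\le\mu\,\mathcal P\otimes\operatorname{Tr}_B .$$

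Then $\mathcal K\le(\lambda+\mu-\nu)\mathcal M$ for a non-signalling device $\mathcal M$.

*Proof.* Let $\mathcal R_{B'}$ and $\mathcal R_{A'}$ be the completely positive remainders in the two inequalities. Their adjoints map $I$ to $\lambda I-\Theta$ and $\mu I-\Theta$, respectively. Fix states $\pi_{A'},\pi_{B'}$ and define

$$\widetilde{\mathcal M}(\xi)=\mathcal K(\xi)+\pi_{A'}\otimes\mathcal R_{B'}(\xi)+\mathcal R_{A'}(\xi)\otimes\pi_{B'}+\operatorname{Tr}[(\Theta-\nu I)\xi]\,\pi_{A'}\otimes\pi_{B'} .$$

All four terms are completely positive. Bob's marginal is

$$\lambda\,\mathcal Q(\operatorname{Tr}_A\xi)+(\mu-\nu)\operatorname{Tr}(\xi)\,\pi_{B'},$$

and Alice's has the symmetric form. Thus $\mathcal M=\widetilde{\mathcal M}/(\lambda+\mu-\nu)$ is trace preserving and non-signalling. ∎

If two channels satisfy $\mathcal N\le c\,\mathcal M$, then $\mathcal M$ is a mixture containing $\mathcal N$ with weight $1/c$. Consequently

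$$\Delta(\mathcal N,\mathcal M)\le1-1/c. \tag{7}$$

**Upper bound of Theorem 1.** Apply (6) in both directions. Lemma 4, with $\lambda=\mu=1+d^2\varepsilon$ and $\nu=1$, gives $\mathcal N\le(1+2d^2\varepsilon)\mathcal M$. Now use (7). ∎

**Upper bound of Theorem 2.** We use Stinespring continuity [7] in the following form. If $V$ is a Stinespring isometry of a channel $\mathcal K$ with a sufficiently large environment, then any channel $\mathcal L$ has a Stinespring isometry $V'$ with the same environment and $\|V-V'\|^2\le\|\mathcal K-\mathcal L\|_\diamond$.

Let $V:AB\to A'B'E$ dilate $\mathcal N$, with $E$ large. It also dilates $\mathcal N_{A'}$, with environment $B'E$. Hence there is an isometry $V'=V+Y$, with $\|Y\|^2\le2\varepsilon$, that dilates a channel of the form $\mathcal P\otimes\operatorname{Tr}_B$. The device $\mathcal N'=\operatorname{Tr}_EV'(\cdot)V'^\dagger$ satisfies

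$$\mathcal N'_{A'}=\mathcal P\otimes\operatorname{Tr}_B,\qquad\Delta(\mathcal N,\mathcal N')\le\|Y\|\le\sqrt{2\varepsilon}.$$

For every $q>0$,

$$V'(\cdot)V'^\dagger\le(1+q)\,V(\cdot)V^\dagger+(1+q^{-1})\,Y(\cdot)Y^\dagger ,$$

because the difference is conjugation by $\sqrt q\,V-Y/\sqrt q$.

Trace out $A'E$. The last map is then dominated by $2\varepsilon$ times a channel, since $Y^\dagger Y\le2\varepsilon I$. Put $x=d\sqrt\varepsilon$. By (6) and Fact B, we get $\mathcal N'_{B'}\le\lambda\operatorname{Tr}_A\otimes\,\mathcal Q$ for some channel $\mathcal Q$, where

$$\lambda=\min_{q>0}\big[(1+q)(1+x^2)+2(1+q^{-1})x^2\big]=\big(\sqrt{1+x^2}+\sqrt2\,x\big)^2\le\big(1+(1+\sqrt2)x\big)^2 .$$

Apply Lemma 4 to $\mathcal N'$ with $\mu=\nu=1$, and use (7). Since $d\ge2$,

$$\delta(\mathcal N)\le\sqrt{2\varepsilon}+1-\frac1\lambda\le\frac{x}{\sqrt2}+2(1+\sqrt2)x<6x .$$

The bound $\delta\le1$ is trivial. ∎

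### 4.4 Generalization to many uses, and an application

We now prove Theorem 3. In case I, choose α so that also $\alpha^2>\varepsilon$. For small ζ, the resulting device has $\varepsilon(\mathcal N)\le\varepsilon$ and satisfies Lemma 2 with $s=t=1/(2\sqrt\varepsilon)$ and $f=g=d^{-2}$. For every $k$, the minimum in (4) is at most $d^{-n/2}$. Therefore

$$S_n(\mathcal M)\le(d\varepsilon)^{-n}\quad\text{for every non-signalling }\mathcal M. \tag{8}$$

**The auxiliary channel, part (b).** We use the standard method of guessing the transcript. Let $\mathcal L$ be implemented by a protocol that exchanges $c$ bits. Write $\mathcal L=\sum_j\mathcal L_j$ as a sum over its $2^c$ transcripts.

For each $j$, form a new device $\mathcal M_j$ by discarding every outgoing message and giving the receiver the corresponding part of $j$. Discarding a register dominates projecting it onto one value, so $\mathcal L_j\le\mathcal M_j$. Each $\mathcal M_j$ is a composition of non-signalling channels, and is thus non-signalling.

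By (3) and (8),

$$1-\kappa\le S_n(\mathcal L)\le\sum_jS_n(\mathcal M_j)\le2^c(d\varepsilon)^{-n}.$$

Taking logarithms proves (b).

**The transferable information, part (a).** This is Winter's form of the Alicki–Fannes argument [13]. Let $X$ be Alice's classical message. Operations that do not signal from Alice to Bob act as channels on Bob's holdings. They cannot decrease the entropy of $X$ conditioned on those holdings.

Consider one use of $\mathcal N$, and let $C$ be Bob's memory apart from the input $B$. Apply Fact A to $\mathcal N_{B'}$ and $\operatorname{Tr}_A\otimes\,\mathcal Q$. This gives states on $XCB'$ with

$$\rho+\varepsilon\tau_2=\sigma+\varepsilon\tau_1 .$$

Here ρ is the actual state, σ is produced by $\mathcal Q$, and $\tau_i$ is produced by $\mathcal T_i$.

Write $H_\rho=H(X|CB')_\rho$, and similarly for the other states. Conditional entropy is concave. On a two-term mixture, it exceeds the average by at most the binary entropy of the weights. Hence

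$$H_\sigma+\varepsilon H_{\tau_1}\le H_\rho+\varepsilon H_{\tau_2}+\varphi(\varepsilon).$$

Data processing and the dimension bound give

$$H_\sigma\ge H(X|CB),\qquad H_{\tau_2}\le H(X|C),\qquad H_{\tau_1}\ge H(X|CAB)\ge H(X|C)-4\log d .$$

Each use therefore lowers Bob's uncertainty by at most $4\varepsilon\log d+\varphi(\varepsilon)$. Fano's inequality proves (a), and the other direction is symmetric. ∎

## 5. Summary

Entangled photons alone transfer no information, whatever the receiver. The approximate version of the no-communication condition, however, behaves very differently in quantum and classical theory.

Consider a device acting on $k$ polarization qubits per side. To guarantee, from a bound on its signalling alone, that it is within a small distance δ of a non-signalling device, a bound of order $\delta\,4^{-k}$ is necessary and sufficient. Classically, $\delta/2$ suffices for devices of any size. Moreover, a device can have exponentially small capacities in $k$ and still need $k/2$ auxiliary bits per use. Thus no function of the two capacities bounds the non-signalling-assisted simulation cost.

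**General technical notes**

1. *One quantum input is enough for instability.* In case I, give both quantum inputs to Bob. Let Alice input the classical label $j$ of a Weyl operator $Z_j$, which the device applies to $A$ before measuring. Both marginals remain within ε of constant channels. Given a non-signalling device $\widetilde{\mathcal M}$ of this new type, put $\mathcal M(\xi)=d^{-2}\sum_j\widetilde{\mathcal M}(j,Z_j^\dagger\xi Z_j)$. Alice's marginal is constant, and Bob's ignores $A$, so $\mathcal M$ is non-signalling. This operation contracts distances and returns the original device when applied to the modified one. The lower bound of Theorem 1 therefore persists.

2. *Sub-no-signalling strategies.* Lemma 4, with $\lambda=\mu=1$ and $\nu=0$, applies to every completely positive map whose two marginals are dominated by non-signalling ones. In any quantum game, such a map scores at most twice the non-signalling value. This may be compared with the factor 8 announced in [14].

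3. *What remains open.* We have not closed the factor of two in Theorem 1 or determined ω for every unequal pair of finite dimensions. Our output alphabets are large, and we have not optimized them. Our devices are ordinary joint measurements, and nothing here suggests that they can be operated at spacelike separation.

# APPENDIX

## A1. The three gates of Szabó and Maák

Let $|1\rangle,|2\rangle$ be the two paths entering the gate in [2]. By Eqs. (22)–(25) of that paper, Alice's 45° setting prepares $(|1\rangle\pm|2\rangle)/\sqrt2$, and her 90° setting prepares $|1\rangle$ or $|2\rangle$. The alternatives are equally likely in each case. Thus $n$ photons arrive in the state $(I/2)^{\otimes n}$ for both settings.

**Three slits.** Let $A_1,A_2$ be the complex amplitudes from the two paths to a detector point. Then

$$\tfrac14\big(|A_1+A_2|^2+|A_1-A_2|^2\big)=\tfrac12\big(|A_1|^2+|A_2|^2\big).$$

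The two mean patterns coincide when the subcases are normalized consistently.

Their Appendix A7 adds sines of phases instead of complex amplitudes. At the stated slit positions, both outer contributions change sign between the two subcases. Their average is therefore

$$(\sin\varphi_{a1}+\sin\varphi_{a3})^2+\sin^2\varphi_{a2}.$$

The phase shifter enters only through the last term, which is the square of an instantaneous field. The corresponding intensity is $|e^{i\varphi_{a2}}|^2=1$, so the claimed effect disappears.

**Hong–Ou–Mandel gate.** The delay gives each photon two possible arrival times. Two successive photons meet only in the term where the first is delayed and the second is not. This term has probability ¼, and is the same two-photon state, for both settings. Their Eq. (a10) incorrectly treats all four terms as simultaneous.

**Interference space.** This gate must detect each of the orthogonal states $|1\rangle$ and $|2\rangle$ with certainty. Its detection effect is then the identity on their span. It must also detect $(|1\rangle-|2\rangle)/\sqrt2$ with certainty, contrary to their Eq. (a14).
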